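\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\un}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Singular values of commutators with matrix monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Bhatia and Kittaneh that
\[
\un{f(A)X-Xf(B)}\le\un{f(|AX-XB|)}
\]
for every unitarily invariant norm, all positive operators $A$ and $B,$ every contraction $X$ and every non-negative operator monotone function $f.$ The proof rests on a sharp bound for each singular value of a commutator with a resolvent taken at a purely imaginary point. This bound is false at real points, but the maximum principle carries it there as a logarithmic majorization. The theorem extends to semi-finite von Neumann algebras, and for $n\times n$ matrices it is enough that $f$ is non-negative and matrix concave of order $\lceil 3n/2\rceil.$ A differential argument settles the variant of the conjecture in which $X$ is normalized in the given norm.
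\end{abstract}

\section{Introduction}

A continuous real function $f$ on $[0,\infty)$ is called $n$-monotone when $0\le A\le B$ implies $f(A)\le f(B)$ for $n\times n$ matrices. It is called $n$-concave when the map $A\mapsto f(A)$ is concave on the positive semi-definite $n\times n$ matrices. Hansen and Tomiyama \cite{HT} found differential conditions for concavity of a fixed order, and Hein\"avaara \cite{H1} proved that they characterize the class. A function which is $n$-monotone for all $n$ is operator monotone. By L\"owner's theorem \cite[Chapter V]{Bh}, the non-negative operator monotone functions are those of the form
\begin{equation}\label{loewner}
f(t)=\alpha+\beta t+\int_0^\infty h_\lambda(t)\,d\nu(\lambda),\qquad h_\lambda(t)=\frac{t}{t+\lambda},
\end{equation}
where $\alpha,\beta\ge0$ and $\nu$ is a positive measure on $(0,\infty)$ which integrates $(1+\lambda)^{-1}.$ Our subject is the size of the commutator $f(A)X-Xf(B)$ for functions in these classes.

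All operators are bounded and act on a Hilbert space $H$ of finite or infinite dimension. The singular value $s_j(T)$ is the least $c\ge0$ for which the spectral projection of $|T|$ corresponding to $(c,\infty)$ has rank less than $j.$ Indices never exceed $\dim H.$ By a unitarily invariant norm $\un{T}$ we mean a symmetric gauge function of the singular values. In infinite dimensions it is the supremum over finite sections of the sequence, and it may be infinite.

Ando \cite{An} proved that
\[
\un{f(A)-f(B)}\le\un{f(|A-B|)}
\]
for positive $A$ and $B$ and every function of the form (\ref{loewner}). The case of the powers is due to Birman, Koplienko and Solomyak \cite{BKS}. Bhatia and Kittaneh \cite{BK} used the Cayley transform to deduce that
\begin{equation}\label{conjecture}
\un{f(A)X-Xf(B)}\le C\,\un{f(|AX-XB|)}\qquad\|X\|\le1
\end{equation}
holds with $C=5/4,$ and they conjectured that it holds with $C=1.$ For the operator norm and the square root the question goes back to Pedersen \cite{Pe}. We refer to \cite{LV,He} for partial results and for the history.

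We prove the conjecture for all unitarily invariant norms in Theorem~\ref{main}. The estimates in \cite{LV,He} split the commutator into one part controlled by $AX-XB$ and another controlled by $X.$ Such a splitting is adapted to singular values of one size, whereas (\ref{conjecture}) has to be sharp at all sizes simultaneously. We shall instead let the parameter $\lambda$ in (\ref{loewner}) become complex. The following facts are standard, cf. \cite{Bh,GK}.

\begin{lemma}\label{standard}
For an operator $T$ we set
\[
\|T\|_{(k)}=\sum_{j=1}^k s_j(T)\qquad\text{and}\qquad
\widehat T=\begin{pmatrix}0&T\\ T^*&0\end{pmatrix}.
\]
\begin{enumerate}
\item[(1)] Let $c>0.$ Then $s_j(T)\le c$ if and only if $(\widehat Tv\mid v)\le c\|v\|^2$ for all $v$ in some closed subspace of $H\oplus H$ of codimension less than $j.$
\item[(2)] The product $s_1(T)\cdots s_k(T)$ is the supremum of $|\det V^*TW|$ over all isometries $V,W\colon\mathbf C^k\to H.$
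\item[(3)] Each $\|\cdot\|_{(k)}$ is a norm. If $\|S\|_{(k)}\le\|T\|_{(k)}$ for all $k,$ then $\un S\le\un T$ for every unitarily invariant norm.
\item[(4)] Let $(x_j)$ and $(y_j)$ be decreasing non-negative sequences. If each partial product of $(x_j)$ is dominated by the corresponding partial product of $(y_j),$ then the same is true of the partial sums. Domination of the partial sums is preserved when an increasing convex function is applied to both sequences.
\end{enumerate}
\end{lemma}

The first statement is the minimax principle for $\widehat T.$ Indeed, $\widehat T$ is unitarily equivalent to $-\widehat T$ and has square $TT^*\oplus T^*T,$ so the spectral projections of $\widehat T$ and $|T|$ corresponding to $(c,\infty)$ have the same rank.

\subsection{An operator inequality}

\begin{proposition}\label{operator inequality}
Let $A$ be positive, let $X$ be a skew-adjoint contraction, and put $Y=AX-XA.$ For $c>0$ we set
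\[
a=\frac{1}{\sqrt{1+c^2}},\qquad b=\frac{c}{\sqrt{1+c^2}},\qquad\kappa=\frac{1-a}{1+a},\qquad K=1-\kappa X.
\]
Then $Y$ is self-adjoint, $K$ is invertible, and
\[
K^*\bigl(b(1+A^2)-Y\bigr)K\ge a(1-\kappa)^2(c-Y).
\]
\end{proposition}

\begin{proof}
The first two assertions follow from $X^*=-X,$ and so does the formula
\[
(Yu\mid u)=2\re(Au\mid Xu)\qquad u\in H.
\]
We have $0<\kappa<1,$ and the relation $a^2+b^2=1$ gives
\begin{equation}\label{constants}
(1-a)^2=\kappa^2(1+a)^2=\kappa b^2.
\end{equation}
Fix a vector $v,$ and introduce $w=Kv=v-\kappa Xv$ together with
\[
z=Xw-a(Xv-\kappa v)=(1-a)Xv+\kappa(a-X^2)v.
\]
Expansion of the inner products shows that
\[
\begin{array}{l}
2\re(Aw\mid Xv-\kappa v)\\[1ex]
\qquad=(1+\kappa^2)(Yv\mid v)-2\kappa(Av\mid v)-2\kappa(AXv\mid Xv)\\[1ex]
\qquad=(1-\kappa)^2(Yv\mid v)-2\kappa\bigl(A(v-Xv)\mid v-Xv\bigr).
\end{array}
\]
Since $A$ is positive, this is at most $(1-\kappa)^2(Yv\mid v).$ Therefore
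\begin{equation}\label{first estimate}
\begin{array}{rl}
(Yw\mid w)&=2\re(Aw\mid z)+2a\re(Aw\mid Xv-\kappa v)\\[1ex]
&\le b\|Aw\|^2+b^{-1}\|z\|^2+a(1-\kappa)^2(Yv\mid v).
\end{array}
\end{equation}
The operators $X$ and $(a-X^2)X$ are skew-adjoint, so there are no mixed terms in $\|w\|^2$ and $\|z\|^2.$ Using (\ref{constants}) and $\|a-X^2\|\le1+a$ we find
\[
\begin{array}{rl}
\|w\|^2&=\|v\|^2+\kappa^2\|Xv\|^2,\\[1ex]
\|z\|^2&=(1-a)^2\|Xv\|^2+\kappa^2\|(a-X^2)v\|^2\le\kappa b^2\bigl(\|Xv\|^2+\|v\|^2\bigr).
\end{array}
\]
As $\|Xv\|\le\|v\|$ and $b=ac,$ it follows that
\[
b\|w\|^2-b^{-1}\|z\|^2\ge b(1-\kappa)\bigl(\|v\|^2-\kappa\|Xv\|^2\bigr)\ge ac(1-\kappa)^2\|v\|^2.
\]
Together with (\ref{first estimate}) this yields
\[
b\|w\|^2+b\|Aw\|^2-(Yw\mid w)\ge a(1-\kappa)^2\bigl(c\|v\|^2-(Yv\mid v)\bigr),
\]
which is the assertion.
\end{proof}

\subsection{Singular values on the imaginary axis}

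From now on $A$ and $B$ are positive operators, and we write
\[
Y=AX-XB\qquad\text{and}\qquad\sigma_j=s_j(Y).
\]
For a complex number $\zeta\ne0$ with $\re\zeta\ge0$ we put $h_\zeta(t)=t(t+\zeta)^{-1}$ and
\begin{equation}\label{resolvent}
R(\zeta)=h_\zeta(A)X-Xh_\zeta(B)=\zeta(A+\zeta)^{-1}Y(B+\zeta)^{-1}.
\end{equation}

\begin{theorem}\label{axis}
If $X$ is a contraction, then
\[
s_j\bigl(R(i\rho)\bigr)\le|h_{i\rho}(\sigma_j)|=\frac{\sigma_j}{\sqrt{\sigma_j^2+\rho^2}}
\]
for every $j$ and every real $\rho\ne0.$
\end{theorem}

\begin{proof}
Division of $A$ and $B$ by $|\rho|$ reduces the statement to $\rho=\pm1.$ The operator $R(\pm i)$ differs only by unitary factors from
\[
Z=(1+A^2)^{-1/2}\,Y\,(1+B^2)^{-1/2}.
\]
We apply Proposition~\ref{operator inequality} to
\[
A_0=\begin{pmatrix}A&0\\0&B\end{pmatrix}\qquad\text{and}\qquad
X_0=\begin{pmatrix}0&X\\-X^*&0\end{pmatrix},
\]
for which $A_0X_0-X_0A_0=\widehat Y.$ In terms of the invertible operator $G=(1+A_0^2)^{1/2}(1-\kappa X_0)$ the result reads
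\begin{equation}\label{congruence}
G^*(b-\widehat Z)G\ge a(1-\kappa)^2(c-\widehat Y).
\end{equation}
Take $c>\sigma_j.$ By Lemma~\ref{standard}\,(1), the quadratic form of $c-\widehat Y$ is non-negative on a closed subspace $L$ of codimension less than $j.$ The form of $b-\widehat Z$ is then non-negative on $GL,$ which has the same codimension. Hence $s_j(Z)\le b=c(1+c^2)^{-1/2},$ and we let $c$ decrease to $\sigma_j.$
\end{proof}

Note that the corresponding statement on the positive half-axis is false, already for $2\times2$ matrices. Take
\[
A=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad B=\frac{A}{100},\qquad
X=\frac1{10}\begin{pmatrix}5&1\\5&0\end{pmatrix}.
\]
Then $X$ is a contraction, and
\[
Y^{-1}=\begin{pmatrix}0&-200\\10&990\end{pmatrix},\qquad
R(1)^{-1}=\begin{pmatrix}0&-202\\20&990\end{pmatrix}.
\]
The second column of $Y^{-1}$ has length $1010,$ while the Hilbert--Schmidt norm of $R(1)^{-1}$ is less than $1011.$ Thus $s_2(R(1))>1/1011\ge h_1(\sigma_2).$

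\section{The conjecture of Bhatia and Kittaneh}

Although the individual bounds of Theorem~\ref{axis} may fail off the imaginary axis, their products survive. The passage from boundary estimates to logarithmic majorization is a familiar device in complex interpolation, see for example \cite{HKT}.

\subsection{An inequality for products of singular values}

\begin{theorem}\label{products}
If $X$ is a contraction, then
\[
\prod_{j=1}^k s_j\bigl(R(\zeta)\bigr)\le\prod_{j=1}^k|h_\zeta(\sigma_j)|
\]
for every $k$ and every $\zeta$ with $\re\zeta>0.$
\end{theorem}

\begin{proof}
Adding the same $\epsilon>0$ to $A$ and $B$ leaves $Y$ unchanged, and $R(\zeta)$ depends continuously on $\epsilon.$ We may therefore suppose that $A$ and $B$ are invertible. The last expression in (\ref{resolvent}) is then holomorphic in a neighborhood of the closed right half-plane, and it is $O(|\zeta|^{-1})$ at infinity. For isometries $V,W\colon\mathbf C^k\to H$ the function
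\[
\Phi(\zeta)=\det\bigl(V^*R(\zeta)W\bigr)\prod_{j=1}^k(\sigma_j+\zeta)
\]
is consequently holomorphic and bounded in the closed half-plane. Theorem~\ref{axis} and Lemma~\ref{standard}\,(2) show that $|\Phi|\le\sigma_1\cdots\sigma_k$ on the imaginary axis. By the maximum principle for bounded functions, the same bound holds throughout the half-plane. We divide by $\prod_j|\sigma_j+\zeta|$ and take the supremum over $V$ and $W.$
\end{proof}

\subsection{Operator monotone functions}

\begin{theorem}\label{main}
Let $f$ be a non-negative operator monotone function on $[0,\infty),$ let $A$ and $B$ be positive operators, and let $X$ be a contraction. Then
\[
\sum_{j=1}^k s_j\bigl(f(A)X-Xf(B)\bigr)\le\sum_{j=1}^k f\bigl(s_j(AX-XB)\bigr)
\]
for every $k.$ Consequently
\[
\un{f(A)X-Xf(B)}\le\un{f(|AX-XB|)}
\]
for every unitarily invariant norm.
\end{theorem}

\begin{proof}
Theorem~\ref{products} and Lemma~\ref{standard}\,(4) give
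\begin{equation}\label{ky fan}
\|R(\lambda)\|_{(k)}\le\sum_{j=1}^k h_\lambda(\sigma_j)\qquad\lambda>0.
\end{equation}
From (\ref{loewner}) we get
\begin{equation}\label{integral}
f(A)X-Xf(B)=\beta Y+\int_0^\infty R(\lambda)\,d\nu(\lambda),
\end{equation}
where the integral converges in norm by (\ref{ky fan}). Hence
\[
\|f(A)X-Xf(B)\|_{(k)}\le\sum_{j=1}^k\Bigl(\beta\sigma_j+\int_0^\infty h_\lambda(\sigma_j)\,d\nu(\lambda)\Bigr)\le\sum_{j=1}^k f(\sigma_j).
\]
Since $f$ is continuous, non-negative and increasing, the numbers $f(\sigma_j)$ are the singular values of $f(|Y|).$ The second statement thus follows from Lemma~\ref{standard}\,(3).
\end{proof}

If $f(0)=0,$ there is equality for $B=0$ and $X=1.$ The bound is therefore attained for every such function, in every norm, and for any prescribed singular values of $AX-XB.$

\begin{corollary}
Let $g$ be an increasing bijection of $[0,\infty)$ with operator monotone inverse. Then
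\[
\un{g(|AX-XB|)}\le\un{g(A)X-Xg(B)}
\]
for every contraction $X$ and every unitarily invariant norm.
\end{corollary}

\begin{proof}
Put $T=g(A)X-Xg(B)$ and apply Theorem~\ref{main} to $g^{-1}$ and the operators $g(A)$ and $g(B).$ The partial sums of $(\sigma_j)$ are then dominated by those of $(g^{-1}(s_j(T))).$ Since $g$ is increasing and convex, the assertion follows from Lemma~\ref{standard}\,(4) and (3).
\end{proof}

\begin{corollary}
Let $0<\theta<1,$ and let $X$ be an arbitrary operator. Then
\[
\un{A^\theta X-XB^\theta}\le\|X\|^{1-\theta}\,\un{\,|AX-XB|^\theta}
\]
for every unitarily invariant norm. In the Schatten classes we have
\[
\|A^\theta X-XB^\theta\|_{p/\theta}\le\|X\|^{1-\theta}\,\|AX-XB\|_p^\theta\qquad p\ge\theta.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $f(t)=t^\theta$ and $X/\|X\|.$
\end{proof}

Note that $\theta=1/2$ and $p=1$ give
\[
\|A^{1/2}X-XB^{1/2}\|_2^2\le\|X\|\,\|AX-XB\|_1,
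\]
so the Powers--St\o rmer inequality passes to commutators with no loss in the constant.

\subsection{Semi-finite von Neumann algebras}

Let $M$ be a von Neumann algebra with a faithful normal semi-finite trace $\tau.$ For $T\in M$ and $s>0,$ the generalized singular value $\mu_s(T)$ is the least $c\ge0$ for which the spectral projection of $|T|$ corresponding to $(c,\infty)$ has trace at most $s.$ We use the basic properties of these numbers from Fack and Kosaki \cite{FK}. In particular, $\int_0^t\mu_s(T)\,ds$ is a norm on $M.$ When $M$ has no minimal projections, it equals the supremum of $\tau(p|T|p)$ over the projections $p$ with $\tau(p)\le t.$

\begin{theorem}
Let $f$ be a non-negative operator monotone function on $[0,\infty),$ let $A,B\in M$ be positive, and let $X\in M$ be a contraction. Then
\[
\int_0^t\mu_s\bigl(f(A)X-Xf(B)\bigr)\,ds\le\int_0^t f\bigl(\mu_s(AX-XB)\bigr)\,ds\qquad t>0.
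\]
\end{theorem}

\begin{proof}
By (\ref{integral}) it suffices to treat $f=h_\lambda$ for a fixed $\lambda>0.$ As before we take $A$ and $B$ invertible. After tensoring with $L^\infty[0,1]$ we may also suppose that $M$ has no minimal projections.

The operators in (\ref{congruence}) belong to $M_2(M).$ Let $e$ be the spectral projection of $\widehat Z$ for $(b,\infty),$ and let $e'$ be that of $\widehat Y$ for $(c,\infty).$ By (\ref{congruence}) the operator $e'G^{-1}$ is injective on the range of $e.$ The polar decomposition of $e'G^{-1}e$ therefore makes $e$ equivalent to a subprojection of $e'.$ The traces of $e$ and $e'$ are those of the corresponding spectral projections of $|Z|$ and $|Y|.$ As in Theorem~\ref{axis} we conclude that
\begin{equation}\label{tracial axis}
\mu_s\bigl(R(i\rho)\bigr)\le|h_{i\rho}(y_s)|,\qquad y_s=\mu_s(Y)+\delta,
\end{equation}
where $\delta>0$ is arbitrary.

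Let $R(\lambda)=V|R(\lambda)|$ be the polar decomposition, and let $q$ be a projection of finite trace $r>0.$ In the algebra $qMq$ we consider, for $\eta>0,$ the functions
\[
T(\zeta)=(1+\zeta)\,qV^*R(\zeta)q,\qquad u(\zeta)=\tfrac12\,\tau\log\bigl(\eta+T(\zeta)^*T(\zeta)\bigr).
\]
The function $u$ is smooth and bounded in the closed right half-plane. It is subharmonic, cf. \cite{Br}, because differentiation under the trace gives
\[
2\,\partial\bar\partial u=\eta\,\tau\bigl((\eta+T^*T)^{-1}(T')^*(\eta+TT^*)^{-1}T'\bigr)\ge0.
\]
The moduli $|(1+\zeta)h_\zeta(y_s)|$ are bounded and bounded away from zero, uniformly in $\zeta$ and $s.$ Hence
\[
v(\zeta)=\int_0^r\log|(1+\zeta)h_\zeta(y_s)|\,ds
\]
is bounded and harmonic, and (\ref{tracial axis}) gives $u\le v+C\eta$ on the imaginary axis with $C$ independent of $\eta.$ The maximum principle gives the same inequality at $\lambda.$ Letting $\eta\to0$ we obtain
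\[
\int_0^r\log\mu_s\bigl(q|R(\lambda)|q\bigr)\,ds\le\int_0^r\log h_\lambda(y_s)\,ds.
\]

Now take a projection $p$ with $\tau(p)\le t$ and put $S=p|R(\lambda)|p.$ For each positive $r\le\tau(p)$ there is a projection $q\le p$ of trace $r,$ commuting with $S,$ such that $\mu_s(qSq)=\mu_s(S)$ for $s<r.$ The last inequality thus holds with $\mu_s(S)$ on the left for all these $r.$ The integral form of Lemma~\ref{standard}\,(4) then yields $\tau(S)\le\int_0^t h_\lambda(y_s)\,ds.$ We finish by taking the supremum over $p$ and letting $\delta\to0.$
\end{proof}

\section{Functions of a fixed order}

For matrices of a given size, operator monotonicity may be replaced by a condition of finite order. We write $[x_0,\dots,x_m]_f$ for divided differences. Hein\"avaara \cite{H2} proved that a function $f$ is $N$-monotone, respectively $N$-concave, in an open interval if and only if
\begin{equation}\label{divided}
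[x_1,\dots,x_{2N}]_{fq^2}\ge0,\qquad\text{respectively}\qquad[x_0,x_1,\dots,x_{2N}]_{fq^2}\le0,
\end{equation}
for all distinct points of the interval and all real polynomials $q$ of degree less than $N.$ The duality argument below is of the kind used for interpolation classes, cf. \cite{AKS}.

\begin{theorem}
Let $f$ be a non-negative $N$-concave function on $[0,\infty).$ Then the conclusions of Theorem~\ref{main} hold for $n\times n$ matrices whenever $3n\le2N.$
\end{theorem}

\begin{proof}
If $0\le S\le T$ are $N\times N$ matrices and $0<r<1,$ then $rT$ is a convex combination of $S,$ with weight $r,$ and a positive semi-definite matrix. Hence $f(rT)\ge rf(S),$ and letting $r\to1$ we recover the well-known fact that $f$ is $N$-monotone. In particular we may subtract $f(0)$ and suppose that $f(0)=0.$

Fix $k\le n$ and a partial isometry $W$ of rank $k,$ and consider the functional
\[
\ell(g)=\sum_{j=1}^k g(\sigma_j)-\re\tr W^*\bigl(g(A)X-Xg(B)\bigr).
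\]
Since $\|T\|_{(k)}$ is the maximum of $\re\tr W^*T$ over such $W,$ we have to show that $\ell(f)\ge0.$ The functional involves the values of $g$ in at most $3n$ points. There are thus distinct positive numbers $x_1,\dots,x_{2N}$ and real weights $w_i,$ some of which may vanish, such that $\ell(g)=\sum_iw_ig(x_i)$ whenever $g(0)=0.$ We may write
\[
\ell(h_\lambda)=\sum_{i=1}^{2N}\frac{w_ix_i}{x_i+\lambda}=\frac{p(-\lambda)}{(x_1+\lambda)\cdots(x_{2N}+\lambda)}
\]
with a real polynomial $p$ of degree less than $2N.$ By (\ref{ky fan}) this polynomial is non-negative on $(-\infty,0].$ It therefore has the form $p(t)=p_0(t)-tp_1(t),$ where $p_0$ and $p_1$ are sums of squares of real polynomials of degree less than $N,$ see \cite[Part VI, Problem 45]{PS}. Comparison of the residues at $\lambda=-x_i$ gives
\[
w_i=-\frac{p_0(x_i)-x_ip_1(x_i)}{x_i\prod_{j\ne i}(x_i-x_j)}.
\]
Since $f(0)=0,$ it follows that
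\[
\ell(f)=[x_1,\dots,x_{2N}]_{fp_1}-[0,x_1,\dots,x_{2N}]_{fp_0}.
\]
This is non-negative by (\ref{divided}), in which $x_0=0$ is admitted by continuity.
\end{proof}

Note that for a continuous function of class $C^{2N}$ in $(0,\infty),$ concavity of order $N$ means that the matrix
\[
\left(\frac{f^{(i+j)}(t)}{(i+j)!}\right)_{i,j=1}^N
\]
is negative semi-definite for every $t>0,$ see \cite{HT,H1}. The gaps constructed in \cite{HT} contain non-negative $N$-concave functions on the half-line which are not operator monotone. We do not claim that the order $\lceil3n/2\rceil$ is the least possible.

\section{A semigroup of fractional transformations}

There is a second form of the conjecture, in which $X$ is measured in the same norm as the commutators. It asks whether one may take $C=1$ in
\begin{equation}\label{second}
\un{f(A)X-Xf(B)}\le C\,f\bigl(\un{AX-XB}\bigr)\qquad\un X\le1.
\end{equation}
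Herrera \cite{He} obtained $C=1.01975.$ The value $C=1$ for the Hilbert--Schmidt norm is due to Joci\'c, see the same reference.

This inequality is no substitute for Theorem~\ref{main}. With $C=1$ and the norm $k^{-1}\|\cdot\|_{(k)}$ it gives the bound $kf((\sigma_1+\cdots+\sigma_k)/k),$ which by concavity is at least $f(\sigma_1)+\cdots+f(\sigma_k).$ Since only one scale is involved, a splitting as in \cite{LV,He} now suffices. We carry it out infinitesimally along the semigroup $g_s(t)=t(1+st)^{-1},$ and we use multipliers of two variables.

\begin{lemma}\label{auxiliary}
Put $\omega=1+\sqrt2$ and $m=\sqrt{2\omega}.$ The function
\[
\gamma(t)=\max\bigl\{m-\sqrt{\omega-2+2t},\,0\bigr\}\qquad t\ge0
\]
satisfies
\[
(m-\gamma(t))^2\le\omega-2+2t\qquad\text{and}\qquad\gamma(t)^2\bigl(\omega t^2+\omega^{-1}(1-t)^2\bigr)\le1.
\]
\end{lemma}

\begin{proof}
The first inequality is immediate. For the second we note that $\omega-2=\omega^{-1},$ and that $m=r_0+r_1$ with $r_0=\omega^{-1/2}$ and $r_1=\omega^{1/2}.$ After the substitution $r=\sqrt{\omega-2+2t}$ the claim becomes
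\[
P(r)=\frac{(m-r)^2(r^4-\sqrt2\,r^2+1)}{\sqrt2}\le1\qquad r_0\le r\le m.
\]
We have $P(r_0)=P(r_1)=1$ and $P'(r)=\sqrt2\,(m-r)Q(r),$ where
\[
Q(r)=-3r^4+2mr^3+2\sqrt2\,r^2-\sqrt2\,mr-1.
\]
The relations $mr_1=1+\omega$ and $\omega^2=2\omega+1$ give $Q(r_1)=0,$ and Rolle's theorem provides another zero $r_*\in(r_0,r_1).$ By Descartes' rule of signs these two zeros are simple, and there are no other positive zeros. Since $Q(0)<0,$ the function $P$ decreases in $[r_0,r_*],$ increases in $[r_*,r_1]$ and decreases in $[r_1,m].$ The claim follows.
\end{proof}

\begin{theorem}
Inequality (\ref{second}) holds with $C=1$ for positive semi-definite matrices $A$ and $B,$ every unitarily invariant norm, and every non-negative operator monotone function $f$ on $[0,\infty).$
\end{theorem}

\begin{proof}
We first recall that if $u_i$ and $v_i$ are Hermitian matrices with $u_1^2+u_2^2\le d$ and $v_1^2+v_2^2\le d$ for a constant $d,$ then
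\begin{equation}\label{multiplier}
\un{u_1Tv_1+u_2Tv_2}\le d\,\un T.
\end{equation}
For the operator norm this is the Cauchy--Schwarz inequality, and the trace norm follows by duality. The general case follows from Lemma~\ref{standard}\,(3), since $\|T\|_{(k)}$ is the minimum of $\|T_1\|_1+k\|T_2\|$ over all decompositions $T=T_1+T_2.$

The functions $u(t)=\omega^{1/2}t\gamma(t)$ and $v(t)=\omega^{-1/2}(1-t)\gamma(t)$ satisfy $u^2+v^2\le1$ by Lemma~\ref{auxiliary}, and
\[
\gamma(A)Y\gamma(B)=u(A)Xv(B)-v(A)Xu(B).
\]
Hence $\un{\gamma(A)Y\gamma(B)}\le\un X\le1.$ For small $\epsilon>0$ we set
\[
p(t)=1-\epsilon\Bigl(t+\frac m2\gamma(t)-\frac{m^2}8\Bigr),\qquad q(t)=\sqrt\epsilon\,\Bigl(\gamma(t)-\frac m2\Bigr).
\]
Then
\[
Y-\epsilon(AY+YB)=p(A)Yp(B)-q(A)Yq(B)+\epsilon\,\gamma(A)Y\gamma(B)+O(\epsilon^2),
\]
and on the spectra of $A$ and $B$ we have
\[
p^2+q^2=1+\epsilon\bigl((m-\gamma)^2-\omega-2t\bigr)+O(\epsilon^2)\le1-2\epsilon+O(\epsilon^2).
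\]
By (\ref{multiplier}) we obtain
\[
\un{Y-\epsilon(AY+YB)}\le(1-2\epsilon)\un Y+\epsilon+O(\epsilon^2).
\]
We may suppose that $c=\un Y>0.$ We replace $A,B,\epsilon$ by $A/c,B/c,c\epsilon$ and multiply by $c.$ Since $g_\epsilon(A)X-Xg_\epsilon(B)=(1+\epsilon A)^{-1}Y(1+\epsilon B)^{-1},$ the result is
\[
\un{g_\epsilon(A)X-Xg_\epsilon(B)}\le c-\epsilon c^2+O(\epsilon^2).
\]

Consider the positive continuous function $\varphi(s)=\un{g_s(A)X-Xg_s(B)}$ for $s\ge0.$ We apply the last estimate to $g_s(A)$ and $g_s(B)$ and use $g_\epsilon\circ g_s=g_{s+\epsilon}$ to get
\[
\varphi(s+\epsilon)\le\varphi(s)-\epsilon\varphi(s)^2+O(\epsilon^2).
\]
The lower right derivative of $1/\varphi$ is thus at least one everywhere. It follows that $1/\varphi(s)\ge1/c+s,$ that is, $\varphi(s)\le g_s(c).$ Since $h_\lambda=\lambda^{-1}g_{1/\lambda},$ we have shown that $\un{R(\lambda)}\le h_\lambda(c)$ for all $\lambda>0,$ and (\ref{integral}) completes the proof.
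\end{proof}

\end{document}
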